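\documentclass[a4paper,12pt]{article}
\usepackage[sort&compress]{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{condS1}{Condition S1}
\newtheorem*{condS2}{Condition S2}
\newtheorem*{condLP1}{Condition LP1}
\newtheorem*{condLP2}{Condition LP2}
\newtheorem*{condGP1}{Condition GP1}
\newtheorem*{condGP2}{Condition GP2}

\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}

\title{Concentration rates for data-driven priors\\ from a single posterior draw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prior that is centered using the data can still produce a posterior with a good concentration rate, and Martin and Walker gave general conditions under which it does. Why does the second use of the data do no harm? We answer with a short proof of their adaptive and non-adaptive theorems in which the only probabilistic inequality is Markov's. The idea is to evaluate the posterior density at a single draw from the posterior. Up to factors that do not affect the rate, this value is bounded by a fractional power of itself, so it is bounded, and the draw can then be treated as if it had been chosen before seeing the data. Neither H\"older's inequality nor a comparison of R\'enyi divergences is needed, and one argument covers the ordinary posterior and both regularized posteriors.
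\end{abstract}

\section{Introduction}
\label{S:intro}

When the parameter is high-dimensional, it is hard for a fixed prior to put enough mass near every value that might be the true one. An {\em empirical prior} avoids the difficulty by placing its mass near an estimator. But then the data enter twice, and the posterior might settle on parameters that fit the sample well while being far from the truth. What prevents this?

For priors with an estimated hyperparameter, the question is studied by \citet{donnet}, building on the testing approach of \citet{ggv}. Priors centered on an estimator of the parameter itself were analyzed in Gaussian models by \citet{mw14} and \citet{mmw}. The general theory for such priors is due to \citet{mw19}, who proved one theorem for known model complexity and one for unknown complexity. Later papers, such as \citet{mono} and \citet{tang}, invoke these theorems, and the simplest proof we know of is the original one. It bounds the numerator and denominator of a posterior probability separately. For known complexity, the numerator is divided by a power of the maximized likelihood ratio and estimated by H\"older's inequality. For unknown complexity, a different application of H\"older's inequality leads to a R\'enyi divergence, which is converted to Hellinger distance by a theorem of \citet{renyi}. Our purpose is to prove both theorems, under the same conditions, without either numerator estimate.

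Some notation is needed to describe the argument. The data $X^n$, which may be dependent, have joint density $p_\theta^n$ with respect to a measure $\mu$, and $\theta^\star$ is the true parameter. We write $\prob$ and $\E$ for probability and expectation under $\theta^\star$, $L_n(\theta)=p_\theta^n(X^n)$ for the likelihood, and $R(\theta)=L_n(\theta)/L_n(\theta^\star)$ for the likelihood ratio. For every fixed $\theta$,
\begin{equation}
\label{eq:means}
\E R(\theta)\le 1 \quad\text{and}\quad \E\{R(\theta)^{1/2}\}=\rho(\theta):=\int (p_\theta^n\,p_{\theta^\star}^n)^{1/2}\,d\mu .
\end{equation}
The affinity $\rho(\theta)$ equals $1-H^2(p_{\theta^\star}^n,p_\theta^n)$, where $H$ is the Hellinger distance. As in \citet[][Section~1]{mw19}, a {\em rate} is a sequence $\eps_n\to0$ with $n\eps_n^2$ bounded away from zero, and the goal is to show that the posterior $\Pi^n$ gives vanishing expected mass to
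\[ A_{M\eps_n}=\{\theta: H^2(p_{\theta^\star}^n,p_\theta^n)>1-e^{-M^2n\eps_n^2}\}=\{\theta:\rho(\theta)<e^{-M^2n\eps_n^2}\}. \]

For a fixed $\theta$, Markov's inequality says that $R(\theta)^{1/2}$ is rarely much larger than $\rho(\theta)$. So a fixed parameter that fits the data must be close to the truth. To say the same of a parameter drawn from the posterior, one pays a factor $h$, the posterior density at the draw. But Bayes's formula writes $h$ in terms of the likelihood and the prior density, and each of these is in turn controlled at the price $h$. With a likelihood power $\alpha$ and a $p$th moment bound on the prior density, the result is an inequality of the form
\[ h\preceq h^{\alpha+1/p}, \]
where $\preceq$ hides factors that do not affect the rate. Martin and Walker's condition on $\alpha$ says exactly that the exponent is less than 1. Hence $h\preceq1$, and the price is harmless.

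Several ingredients have a history. Paying for a data-dependent draw by its density is the device behind single-draw PAC-Bayes bounds \citep{catoni,occam,hd}, and it is a form of Barron's no-hypercompression inequality \citep[see][]{mdl}. Comparing the root likelihood ratio with the affinity goes back at least to \citet{bc}, and related calculations underlie the theory of fractional posteriors \citep{wh,zhang,bpy}. Our reference measure is, up to normalization, the minimizer in the information radius of \citet{sibson}, a quantity used in generalization bounds by \citet{egi} and \citet{viallard}. Closest in spirit are the localization method of \citet{catoni} and the work of \citet{ka}, who obtain rates for fractional posteriors from a bound involving the mutual information between the data and a draw. What we add is the self-bounding inequality above for empirical priors, and the observation that the non-adaptive theorem is a one-model case of the adaptive one.

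Section~\ref{S:eb} states the two theorems and Section~\ref{S:proofs} contains their complete proof. Section~\ref{S:examples} gives two illustrations, one of which shows that the condition on $\alpha$ cannot be relaxed; these are verified in the Appendix. Section~\ref{S:discuss} compares the proof with the original.

\section{Empirical priors and posterior concentration}
\label{S:eb}

The conditions and theorems in this section are those of \citet{mw19}. As there, it is understood that the likelihood maximizers exist and that the posteriors are well defined. Dominating measures are $\sigma$-finite, and functions of $(X^n,\theta)$ are jointly measurable. The symbol $\lesssim$ means inequality up to a constant factor for all large $n$.

\subsection{Known complexity}

Take a sieve $\Theta_n$, and let $\hat\theta_n$ maximize $L_n$ over it. The empirical prior $\Pi_n$ on $\Theta_n$ has a data-dependent density $\pi_n$ with respect to a non-random measure $\nu_n$, and the posterior is
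\begin{equation}
\label{eq:post}
\Pi^n(d\theta)\propto L_n(\theta)\,\Pi_n(d\theta).
\end{equation}
For a constant $d>0$, put $\L_n=\{\theta\in\Theta_n: L_n(\theta)\ge e^{-dn\eps_n^2}L_n(\hat\theta_n)\}$. The three conditions ask that the sieve approximate the truth, that the prior charge $\L_n$, and that the prior density not fluctuate too much with the data.

\begin{condS1}
For all large $n$, some non-random $\theta^\dagger\in\Theta_n$ satisfies
\begin{equation}
\label{eq:S}
\E\{-\log R(\theta^\dagger)\}\le n\eps_n^2 \quad\text{and}\quad \E\{\log^2R(\theta^\dagger)\}\le n\eps_n^2 .
\end{equation}
\end{condS1}

\begin{condLP1}
For some $C>0$, $\prob\{\Pi_n(\L_n)<e^{-Cn\eps_n^2}\}\to0$.
\end{condLP1}

\begin{condGP1}
For some $K>0$ and $p>1$,
\[ \int_{\Theta_n}[\E\{\pi_n(\theta)^p\}]^{1/p}\,\nu_n(d\theta)\le e^{Kn\eps_n^2}. \]
\end{condGP1}

\begin{thm}[Martin and Walker]
\label{thm:one}
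Assume Conditions S1, LP1, and GP1 for a rate $\eps_n$, and let $\Pi^n$ be given by \eqref{eq:post}. If $n\eps_n^2\to\infty$, then $\E\,\Pi^n(A_{M\eps_n})\to0$ for some constant $M>0$. If $\eps_n=O(n^{-1/2})$, then $\E\,\Pi^n(A_{M_n\eps_n})\to0$ for every sequence $M_n\to\infty$.
\end{thm}

\begin{proof}
See Section~\ref{SS:one}.
\end{proof}

\subsection{Unknown complexity}
\label{SS:unknown}

Now the parameter is a pair $\theta=(S,\theta_S)$, so the sieve $\Theta_n$ is a disjoint union of models $\Theta_{n,S}$, with $S$ in a finite set $\S_n$. Model $S$ has a complexity $|S|$; this is usually its dimension, but any non-negative number is allowed here. It also has a likelihood maximizer $\hat\theta_{n,S}$, a non-random prior probability $w_n(S)$, and an empirical prior $\Pi_{n,S}$ with density $\pi_{n,S}$ with respect to a non-random measure $\nu_{n,S}$. Set $\Pi_n=\sum_S w_n(S)\,\Pi_{n,S}$ and, for a constant $d>0$,
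\[ \L_{n,S}=\{\theta\in\Theta_{n,S}:L_n(\theta)\ge e^{-d|S|}L_n(\hat\theta_{n,S})\}. \]

\begin{condS2}
For all large $n$, there are non-random $S^\dagger\in\S_n$ and $\theta^\dagger\in\Theta_{n,S^\dagger}$ such that $|S^\dagger|\le n\eps_n^2$ and \eqref{eq:S} holds.
\end{condS2}

\begin{condLP2}
For some $B,C>0$,
\[ \prob\{\Pi_{n,S^\dagger}(\L_{n,S^\dagger})<e^{-Cn\eps_n^2}\}\to0 \quad\text{and}\quad w_n(S^\dagger)\gtrsim e^{-Bn\eps_n^2}. \]
\end{condLP2}

\begin{condGP2}
For some $K\ge0$ and $p>1$,
\[ \sum_{S\in\S_n}w_n(S)\int_{\Theta_{n,S}}[\E\{\pi_{n,S}(\theta)^p\}]^{1/p}\,\nu_{n,S}(d\theta)\lesssim e^{Kn\eps_n^2}. \]
\end{condGP2}

\begin{remark}
The arXiv version of \citet{mw19} prints the event in LP2 with ``$>$''. This is a misprint: the form above matches LP1 and is the one used in their proof.
\end{remark}

Given $\alpha\in(0,1)$, the prior is regularized in one of two ways before it is multiplied by the likelihood. Type~1 divides $\Pi_n(d\theta)$ by $L_n(\theta)^{1-\alpha}$, and Type~2 divides $w_n(S)$ by $L_n(\hat\theta_{n,S})^{1-\alpha}$. After cancelling factors free of $\theta$, the posterior is
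\begin{equation}
\label{eq:depost}
\Pi^n(d\theta)=\frac{F(\theta)\,\Pi_n(d\theta)}{D},\qquad
F(\theta)=\begin{cases}R(\theta)^\alpha&\text{(Type 1)},\\ R(\theta)\,R(\hat\theta_{n,S})^{\alpha-1}&\text{(Type 2)},\end{cases}
\end{equation}
for $\theta\in\Theta_{n,S}$, where $D=\int F\,d\Pi_n$.

\begin{thm}[Martin and Walker]
\label{thm:two}
Assume Conditions S2, LP2, and GP2 for a rate $\eps_n$ with $n\eps_n^2\to\infty$, and let $0<\alpha<1-1/p$. Then, for either posterior in \eqref{eq:depost}, $\E\,\Pi^n(A_{M\eps_n})\to0$ for some constant $M>0$.
\end{thm}

\begin{proof}
See Section~\ref{SS:two}.
\end{proof}

\section{Proofs}
\label{S:proofs}

\subsection{Proof of Theorem~\ref{thm:two}}
\label{SS:two}

The hypotheses of Theorem~\ref{thm:two} are in force, except that $n\eps_n^2\to\infty$ is not used until the last sentence of this subsection.

We first choose a reference measure. For $\theta\in\Theta_{n,S}$, let $m(\theta)=[\E\{\pi_{n,S}(\theta)^p\}]^{1/p}$ and
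\[ Q(d\theta)=w_n(S)\,m(\theta)\,\nu_{n,S}(d\theta),\qquad U(\theta)=\pi_{n,S}(\theta)/m(\theta). \]
Put $U=0$ where $m\in\{0,\infty\}$; by Tonelli's theorem and GP2, this set almost surely has no prior mass. Thus $U$ is the prior density with respect to the non-random measure $Q$, the posterior density is $h=FU/D$, and
\begin{equation}
\label{eq:Q}
Q(\Theta_n)\lesssim e^{Kn\eps_n^2},\qquad \E\{U(\theta)^p\}\le1\quad\text{for every $\theta$}.
\end{equation}

Given $X^n$, draw $\vartheta$ from $\Pi^n$, and extend $\prob$ and $\E$ to the pair $(X^n,\vartheta)$. In the relations below, {\em a function written without its argument is evaluated at $\vartheta$}. Almost surely $h$, $U$, and $R$ are positive and finite. So is $\rho$, because $\rho(\theta)=0$ forces $R(\theta)=0$ almost surely.

For sequences of non-negative random variables, write $Y\preceq Z$ if
\[ Y\le T_n\,e^{cn\eps_n^2}\,Z\quad\text{with probability tending to 1}, \]
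for some constant $c\ge0$ and some sequence $T_n$ that is bounded in probability. Such relations can be chained, multiplied, and raised to a fixed positive power.

\begin{lem}
\label{lem:bayes}
$h\preceq R^\alpha U$.
\end{lem}

\begin{proof}
For both types, and $\theta\in\Theta_{n,S}$, the inequality $R(\theta)\le R(\hat\theta_{n,S})$ gives
\[ R(\theta)\,R(\hat\theta_{n,S})^{\alpha-1}\le F(\theta)\le R(\theta)^\alpha . \]
By the upper bound, it suffices to show $1\preceq D$. Integrating the lower bound over $\L_{n,S^\dagger}$, and using $R(\hat\theta_{n,S^\dagger})\ge R(\theta^\dagger)$ and then LP2, we get
\[ D\ge w_n(S^\dagger)\,\Pi_{n,S^\dagger}(\L_{n,S^\dagger})\,e^{-dn\eps_n^2}R(\theta^\dagger)^\alpha\succeq R(\theta^\dagger)^\alpha . \]
Finally, $Y=-\log R(\theta^\dagger)$ satisfies $Y\le n\eps_n^2+Y^2/(n\eps_n^2)$. The last term has mean at most 1 by \eqref{eq:S}, so it is bounded in probability. Hence $R(\theta^\dagger)\succeq1$.
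\end{proof}

The next lemma says that the draw obeys Markov's inequality as a fixed parameter would, and that it fits the data.

\begin{lem}
\label{lem:draw}
If $f(\theta)=f_n(X^n,\theta)\ge0$ has $\E f(\theta)\le1$ for every fixed $\theta$, then $f\preceq1$. Moreover, $1\preceq R$.
\end{lem}

\begin{proof}
Given the data, $\vartheta$ has density $h(\cdot)$ with respect to $Q$, so
\[ \E\Bigl(\frac fh\Bigr)=\E\int_{\{\theta:\,h(\theta)>0\}}f(\theta)\,Q(d\theta)\le Q(\Theta_n)\lesssim e^{Kn\eps_n^2}. \]
By Markov's inequality, $f\preceq h$. According to \eqref{eq:means} and \eqref{eq:Q}, this applies in particular to $R$, to $U^p$, and to the constant 1. The first two cases and Lemma~\ref{lem:bayes} give
\begin{equation}
\label{eq:self}
h\preceq R^\alpha U\preceq h^{\alpha+1/p}.
\end{equation}
Since $\alpha+1/p<1$, it follows that $h\preceq1$, and therefore $f\preceq1$. In particular $U\preceq1$, so the third case gives $1\preceq h\preceq R^\alpha U\preceq R^\alpha$.
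\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:means}, Lemma~\ref{lem:draw} applies to $f(\theta)=R(\theta)^{1/2}/\rho(\theta)$, taken to be 0 where $\rho(\theta)=0$. It yields
\[ 1\preceq R^{1/2}\preceq\rho . \]
If $c$ and $T_n$ are the constant and the sequence in the relation $1\preceq\rho$, then
\begin{equation}
\label{eq:end}
\E\,\Pi^n(A_{M_n\eps_n})=\prob\bigl(\rho<e^{-M_n^2n\eps_n^2}\bigr)\le\prob\bigl\{T_n>e^{(M_n^2-c)n\eps_n^2}\bigr\}+o(1)
\end{equation}
for any sequence $M_n$. This tends to zero whenever $(M_n^2-c)n\eps_n^2\to\infty$. As $n\eps_n^2\to\infty$, any constant $M_n=M>c^{1/2}$ will do.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
\label{SS:one}

Regard $\Theta_n$ as a single model $S$, with $w_n(S)=1$ and $|S|=n\eps_n^2$. Conditions S1, LP1, and GP1 then give S2, LP2, and GP2. Choose any $\alpha\in(0,1-1/p)$. With only one model, the factor $R(\hat\theta_{n,S})^{\alpha-1}$ cancels in \eqref{eq:depost}, so the Type~2 posterior is the ordinary posterior \eqref{eq:post}. Hence \eqref{eq:end} holds. Both claims follow, because $(M_n^2-c)n\eps_n^2\to\infty$ when $n\eps_n^2\to\infty$ and $M_n=M>c^{1/2}$, and also when $n\eps_n^2$ is bounded away from zero and $M_n\to\infty$. \qed

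\begin{remark}
The second moment in \eqref{eq:S} can be replaced by the variance, which is convenient for independent data because variances add. Just end the proof of Lemma~\ref{lem:bayes} with $Y\le \E Y+n\eps_n^2+(Y-\E Y)^2/(n\eps_n^2)$.
\end{remark}

\section{Examples}
\label{S:examples}

Since the conditions are unchanged, we do not revisit the applications in \citet{mw19}. The two examples here illustrate Lemma~\ref{lem:draw}, and neither is needed for the theorems.

\subsection{Averages of bounded functions}

The Hellinger distance entered the proof only through the last choice of $f$, and other choices give other conclusions. Let $X_1,\ldots,X_n$ be iid, let $\varphi_\theta(x)\in[0,1]$ be any loss function, and put
\[ \Delta_n(\theta)=\frac1n\sum_{i=1}^n\varphi_\theta(X_i)-\E\varphi_\theta(X_1). \]
Then the posterior does not overfit this loss, however large the class $\{\varphi_\theta\}$ may be.

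\begin{prop}
\label{prop:loss}
Under the hypotheses of either theorem, with $n\eps_n^2\to\infty$, there is a constant $M>0$ such that $\E\,\Pi^n(\{\theta:|\Delta_n(\theta)|>M\eps_n\})\to0$.
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{A model that memorizes the data}

The inequality \eqref{eq:self} gives no upper bound on $h$ when $\alpha+1/p\ge1$, and in that range the theorem itself fails. Let the $X_i$ be independent Bernoulli variables with means $\theta_i$, $i\le n$, and let $\theta^\star=(\frac12,\ldots,\frac12)$. Take two models, $\Theta_{n,0}=\{\theta^\star\}$ and $\Theta_{n,1}=\{0,1\}^n$, with complexities $0$ and $n$, equal weights, and counting measures. For a fixed $p>1$, set
\[ \pi_{n,1}(\theta)=\eta\,1(\theta=X^n)+(1-\eta)2^{-n},\qquad \eta=2^{-n(1-1/p)}. \]

\begin{prop}
\label{prop:sharp}
For every rate $\eps_n$, this example satisfies S2, LP2, and GP2 with the given $p$. But if $1-1/p\le\alpha<1$, then for either type of regularization and every constant $M$, we have $\Pi^n(A_{M\eps_n})\ge\frac12$ for all large $n$.
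\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\section{Conclusion}
\label{S:discuss}

One step of Martin and Walker's proof has been kept, namely, the lower bound on the normalizing constant, which is reproved in Lemma~\ref{lem:bayes}. Their two numerator lemmas, the R\'enyi comparison theorem, and the arguments that recombine numerator and denominator on suitable events are all replaced by Lemma~\ref{lem:draw}. That lemma computes one expectation and then solves \eqref{eq:self} for $h$. The three posteriors need no separate analysis, and neither does the parametric rate.

The argument also shows what the conditions are for. The sieve and local conditions keep the normalizing constant from being small. The global condition supplies a non-random measure relative to which the prior accounts for at most a fraction $1/p$ of $\log h$, while the likelihood accounts for at most a fraction $\alpha$, in each case up to terms of order $n\eps_n^2$. When these fractions add to less than 1, the two uses of the data together cannot make $h$ large. Proposition~\ref{prop:sharp} shows that otherwise they can.

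\appendix

\section{Details for the examples}

\subsection{Proof of Proposition~\ref{prop:loss}}

The lemma of \citet{hoeffding} states that $\E e^{t(Z-\E Z)}\le e^{t^2/8}$ for every real $t$ and every random variable $Z$ with values in $[0,1]$. Taking $t=\pm\eps_n$ and using independence, we see that
\[ f(\theta)=e^{-n\eps_n^2/8}\cosh\{n\eps_n\Delta_n(\theta)\} \]
has mean at most 1. By Section~\ref{SS:one}, Lemma~\ref{lem:draw} is available in the setting of either theorem, and it gives $e^{n\eps_n|\Delta_n(\vartheta)|}\preceq1$. With the corresponding $c$ and $T_n$, and any $M>c$,
\[ \prob\{|\Delta_n(\vartheta)|>M\eps_n\}\le\prob\{T_n>e^{(M-c)n\eps_n^2}\}+o(1)\to0 . \]

\subsection{Proof of Proposition~\ref{prop:sharp}}

Conditions S2 and LP2 hold with $S^\dagger=0$ and $\theta^\dagger=\theta^\star$, since $R(\theta^\star)=1$, $\Pi_{n,0}(\L_{n,0})=1$, and $w_n(0)=\frac12$. For $\theta\in\{0,1\}^n$, the triangle inequality gives
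\[ [\E\{\pi_{n,1}(\theta)^p\}]^{1/p}\le\eta\,2^{-n/p}+2^{-n}=2^{1-n}, \]
so the sum in GP2 is at most $3/2$.

On $\Theta_{n,1}$, the likelihood ratio equals $2^n$ at $\theta=X^n$ and vanishes elsewhere. For both types, therefore, $F(\theta^\star)=1$ and $F(X^n)=2^{n\alpha}$. The posterior odds of model 1 against model 0 are at least $\eta\,2^{n\alpha}\ge1$, so $\Pi^n(\Theta_{n,1})\ge\frac12$. Every $\theta\in\Theta_{n,1}$ has $\rho(\theta)=2^{-n/2}$, and hence $\Theta_{n,1}\subseteq A_{M\eps_n}$ as soon as $M^2\eps_n^2<\frac12\log2$.

\end{document}
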